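\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop0}[thm0]{Proposition}
\theoremstyle{definition}
\newtheorem{defn0}[thm0]{Definition}
\newtheorem{nota0}[thm0]{Notation}
\newtheorem{exa0}[thm0]{Example}
\newtheorem{rem0}[thm0]{Remark}
\newtheorem{claim0}[thm0]{Claim}

\title[An elementary criterion for ternary forms]
{An elementary proof of the identifiability criterion for ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Angelini and Chiantini on the uniqueness of a Waring decomposition of a specific ternary form. It rests on two facts of linear algebra: the bound on the dimensions of two orthogonal subspaces, and the invertibility of the Sylvester matrix of two coprime binary forms. The proof covers the whole range of the theorem, and shows that its assumption on the Hilbert function can be omitted. The method also applies to forms of degree $8$ and rank $14$, where it yields a test which is linear in the reciprocals of the coefficients of the decomposition.
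\end{abstract}

\maketitle

\section{Introduction}

This note concerns the uniqueness of an expression $T=\sum_{i=1}^r a_iL_i^d$ of a complex form $T$ of degree $d$ in three variables as a combination of powers of linear forms. Such an expression is a Waring decomposition of length $r$. The least possible length is the rank of $T$, and $T$ is called identifiable when the summands of a shortest decomposition are determined by $T$. We regard the $L_i$'s as a finite set $A\subset\Pj^2$, and we look for conditions on $A$ which exclude any other decomposition of length at most $r$.

The best known condition of this type is due to Kruskal \cite{Kruskal}. It was adapted to forms by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}, and related criteria were obtained by Ballico \cite{Ballico} and by Mourrain and Oneto \cite{MO}. A fruitful strategy, followed for instance in \cite{BC}, \cite{ACV}, \cite{ACM}, is to study the Hilbert function of the union of two decompositions. In this way Angelini and Chiantini \cite[Theorem 3.1]{AC} proved that, if one Kruskal rank and one value of the Hilbert function of $A$ are maximal, then $T$ is identifiable for
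$$r\leq \binom{m+2}2-2\quad (d=2m),\qquad\quad r\leq\binom{m+2}2+\left\lfloor \frac m2\right\rfloor\quad (d=2m+1).$$
The sharpness of these bounds is discussed in \cite[Example 3.4]{AC}.

Their proof begins with an induction, which reduces the problem to two disjoint decompositions. It then follows the first difference of the Hilbert function of the union up to degree $d+1$, by means of three results on finite sets: an inequality for Cayley--Bacharach sets, derived in \cite{ACV} from the work of Geramita, Kreuzer and Robbiano \cite{GKR}; a Macaulay-type bound on the growth of Hilbert functions; and the decomposition theorem of Davis \cite{Davis}. The same tools underlie the sequel \cite{AC2}, and we know of no proof in the literature which avoids them.

Our purpose is to prove the theorem without this theory. Put $t=\lceil d/2\rceil$, subtract two decompositions of $T$, and let $Z$ be the set of points whose coefficients do not cancel. One orthogonality relation shows that $Z$ lies on no curve of degree $t-1$, and on two independent curves of degree $t$. From these two curves, the Sylvester matrix produces a form of degree at most $d$ which vanishes at all the points of $Z$ but one. The coefficient of that point must then be zero, a contradiction. The argument needs no induction on $r$, and it never uses the assumption on the Hilbert function of $A$. It also gives the criterion for minimality \cite[Theorem 3.6]{AC}.

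The ingredients are not new in themselves. The orthogonality is familiar from the Gale transform \cite{EP} and from coding theory, and Li and Liu \cite[Section 2.3]{LL} state the resulting inequality for minimally dependent powers of linear forms. Removing the common factor of two curves through $Z$ is the idea behind Davis' theorem, and discarding the points which lie on a curve is a standard step (see e.g.\ \cite[Lemma 5.1]{Couvreur}). The case of Proposition \ref{twocurves} needed for the main theorem also follows from a lemma of Dao and Suresh-Babu \cite[Lemma 3.25]{DS}, whose proof uses Davis' theorem. What we add is the observation that two curves in the middle degree suffice, and that they can be handled directly.

Angelini and Chiantini also analyze forms of degree $8$ and rank $14$, where identifiability depends on the coefficients $a_i$. They show that two decompositions must form a complete intersection of type $(4,7)$, and they obtain a test from the Hilbert--Burch matrix and a mapping cone. Our two tools give the complete intersection in a few lines, for every even degree $d\geq6$. We do not rederive their test. We replace it by another one, read off from the classical Euler--Jacobi formula, which certifies at least the same forms.

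The note is organized in three further sections. Section \ref{prel} fixes the notation and proves the two tools. Section \ref{beyond} contains the main theorem and the criterion for minimality. Section \ref{octics}, which is not needed for the main theorem, treats the first length beyond the bound in even degree.

\section{Preliminaries}\label{prel}

\subsection{Notation}

Let $R_j$ be the space of forms of degree $j$ in $x_0,x_1,x_2$ over $\C$, and put $N_j=\dim R_j=\binom{j+2}2$. We write $\ell(Z)$ for the cardinality of a finite set $Z$. Each point $P\in\Pj^2$ is taken with a vector of coordinates $(p_0,p_1,p_2)$, at which forms are evaluated, and we put $L_P=p_0x_0+p_1x_1+p_2x_2$. Comparing the coefficients of each monomial, one sees that
\begin{equation}\label{dual}
\sum_P c_PL_P^j=0\quad\Longleftrightarrow\quad \sum_Pc_PF(P)=0\ \text{ for all } F\in R_j.
\end{equation}

\begin{defn0}
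A finite set $A\subset \Pj^2$ \emph{computes} a non-zero form $T\in R_d$ if $T=\sum_{P\in A}a_PL_P^d$ for some scalars $a_P$. It is \emph{non-redundant} if no proper subset computes $T$; in this case all the $a_P$'s are non-zero. The \emph{rank} of $T$ is the least cardinality of a set computing $T$, and $T$ is \emph{identifiable} if only one set of this cardinality computes it.
\end{defn0}

\subsection{The Hilbert function and the Kruskal ranks}

\begin{defn0}
For a finite set $Z\subset\Pj^2$, let $V_j(Z)\subset\C^Z$ be the image of the evaluation map $R_j\to\C^Z$. The \emph{Hilbert function} of $Z$ is $h_Z(j)=\dim V_j(Z)$.
\end{defn0}

Thus the space $I_Z(j)$ of forms of degree $j$ vanishing on $Z$ has dimension $N_j-h_Z(j)$. By \eqref{dual}, $h_Z(j)$ is also the dimension of the span of the powers $L_P^j$, $P\in Z$.

\begin{rem0}\label{grow}
\emph{The function $h_Z$ increases strictly until it reaches $\ell(Z)$, and then it is constant.} Indeed, choose coordinates with $p_0=1$ for all $P\in Z$. Then $V_j\subset V_{j+1}$, and $V_{j+1}$ is spanned by the products of elements of $V_1$ and $V_j$. So $V_j=V_{j+1}$ implies $V_j=V_i$ for all $i\geq j$. Finally $V_i=\C^Z$ for large $i$, because products of linear forms separate the points.
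\end{rem0}

\begin{defn0}
The \emph{$j$-th Kruskal rank} $k_j(A)$ of a finite set $A$ is the largest $k\leq \ell(A)$ such that any $k$ of the powers $L_P^j$, $P\in A$, are linearly independent. It is \emph{maximal} if $k_j(A)=\min\{N_j,\ell(A)\}$.
\end{defn0}

When $k_j(A)$ is maximal, every subset $A'\subset A$ has $h_{A'}(j)=\min\{N_j,\ell(A')\}$.

\subsection{Linear relations on finite sets in $\Pj^2$}

\begin{defn0}
A non-empty finite set $Z\subset\Pj^2$ \emph{carries a relation of degree $d$} if there are scalars $c_P$, \emph{all non-zero}, such that $\sum_{P\in Z}c_PF(P)=0$ for every $F\in R_d$.
\end{defn0}

This property is unaffected by a change of coordinates or a rescaling of the points, and it implies $h_Z(d)<\ell(Z)$. The next two propositions are our tools.

\begin{prop0}\label{orth}
If $Z$ carries a relation of degree $d$, then
$$h_Z(j)+h_Z(d-j)\leq\ell(Z)\qquad\text{for } 0\leq j\leq d.$$
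\end{prop0}
\begin{proof}
The bilinear form $\sum c_Pv_Pw_P$ on $\C^Z$ is non-degenerate, and the subspaces $V_j(Z)$ and $V_{d-j}(Z)$ are orthogonal with respect to it.
\end{proof}

\begin{prop0}\label{twocurves}
Assume that $Z$ carries a relation of degree $d$ and that $I_Z(t-1)=0$. Let $Q\in I_Z(t)$ and $S\in I_Z(u)$ be non-zero forms, with $u\geq t$, such that $Q$ does not divide $S$. If $e$ is the degree of their greatest common divisor, then
$$t+u\geq d+3+e.$$
In particular, if $2t\leq d+2$, then $\dim I_Z(t)\leq1$.
\end{prop0}
\begin{proof}
Write $Q=FG$ and $S=FH$, where $G,H$ are coprime, of positive degrees $\alpha=t-e$ and $\beta=u-e$. Since $\deg F=e<t$, the set $Y=\{P\in Z: F(P)\neq0\}$ is not empty. It is contained in the finite set of common zeros of $G$ and $H$. Choose coordinates so that the line $x_0=0$ misses these common zeros, and $p_0=1$ on $Y$.

The restrictions $\bar G,\bar H$ of $G,H$ to this line are coprime binary forms. Hence the Sylvester map $(U_1,U_2)\mapsto U_1\bar G+U_2\bar H$, on pairs of binary forms of degrees $\beta-1$ and $\alpha-1$, is injective. Its target is the space of binary forms of degree $\alpha+\beta-1$. Source and target have dimension $\alpha+\beta$, so the map is onto. In other words,
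$$R_{\alpha+\beta-1}=G\,R_{\beta-1}+H\,R_{\alpha-1}+x_0\,R_{\alpha+\beta-2}.$$
Evaluating on $Y$, we get $V_{\alpha+\beta-1}(Y)=V_{\alpha+\beta-2}(Y)$. By Remark \ref{grow}, this space is $\C^Y$.

So there is a form $K$ of degree $\alpha+\beta-2$ which is non-zero at exactly one point $P$ of $Y$. Then $FK$, which has degree $t+u-e-2$, vanishes at all the points of $Z$ except $P$. If this degree were at most $d$, the relation, applied to the product of $FK$ and a power of $x_0$, would give $c_P=0$. Hence $t+u-e-2\geq d+1$. For the last assertion, take $u=t$.
\end{proof}

\section{Ternary forms beyond the range of Kruskal's criterion}\label{beyond}

Throughout the section, $T$ is a ternary form of degree $d\geq1$, computed by a non-redundant set $A\subset\Pj^2$, and $r=\ell(A)$.

\begin{thm0}\label{main}
In each of the following cases, $T$ has rank $r$ and is identifiable:
\begin{itemize}
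\item $d=2m$, \ $k_{m-1}(A)=\min\{\binom{m+1}2,r\}$ and $r\leq\binom{m+2}2-2$;
\item $d=2m+1$, \ $k_m(A)=\min\{\binom{m+2}2,r\}$ and $r\leq\binom{m+2}2+\lfloor \frac m2\rfloor$.
\end{itemize}
\end{thm0}

Theorem 3.1 of \cite{AC} is this statement with a further assumption, namely $h_A(m)=r$ in the first case and $h_A(m+1)=r$ in the second.

We first record what is left when one subtracts two decompositions, which may have points in common.

\begin{rem0}\label{diff}
Let $B\neq A$ compute $T$, with $\ell(B)\leq r$. Write $T=\sum_{P\in A}a_PL_P^d=\sum_{P\in B}b_PL_P^d$, extend both families of coefficients by zero, and put
$$c_P=a_P-b_P,\qquad Z=\{P: c_P\neq0\},\qquad s=\ell(A\cap Z).$$
Some point of $A$ is not in $B$, and it belongs to $Z$. So $Z$ is not empty, and by \eqref{dual} it carries a relation of degree $d$. The disjoint sets $Z\setminus A$ and $A\setminus Z$ are both contained in $B$. Hence $(\ell(Z)-s)+(r-s)\leq\ell(B)$, that is,
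\begin{equation}\label{count}
\ell(Z)\leq 2s-(r-\ell(B))\leq 2s\leq 2r.
\end{equation}
\end{rem0}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a set $B\neq A$ with $\ell(B)\leq r$ computes $T$, and take $Z$ and $s$ as in Remark \ref{diff}. Put $t=\lceil d/2\rceil$, so that in both cases $k_{t-1}(A)$ is maximal.

By Remark \ref{grow} we have $h_Z(t-1)<h_Z(t)$ and, since $t-1\leq d-t$, also $h_Z(t-1)\leq h_Z(d-t)$. Thus Proposition \ref{orth} and \eqref{count} give
\begin{equation}\label{chain}
2h_Z(t-1)<h_Z(t)+h_Z(d-t)\leq\ell(Z)\leq 2s.
\end{equation}
It follows that $\min\{N_{t-1},s\}=h_{A\cap Z}(t-1)\leq h_Z(t-1)<s$. So the minimum is $N_{t-1}$, and $I_Z(t-1)=0$. As $2t\leq d+1$, Proposition \ref{twocurves} now gives $\dim I_Z(t)\leq 1$. We have proved, without using the bound on $r$, that
\begin{equation}\label{values}
h_Z(t-1)=N_{t-1},\qquad h_Z(t)\geq N_t-1.
\end{equation}
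Insert these values in the middle inequality of \eqref{chain}. We obtain
\begin{equation}\label{lower}
\ell(Z)\geq
\begin{cases}
2N_m-2 & \text{if } d=2m,\\
N_m+N_{m+1}-1=2N_m+m+1 & \text{if } d=2m+1.
\end{cases}
\end{equation}
On the other hand $\ell(Z)\leq 2r$, and by assumption $2r\leq 2N_m-4$ in the first case and $2r\leq 2N_m+m$ in the second. This is a contradiction.
\end{proof}

The same inequalities give the slightly wider range in which $A$ is known to be minimal. This is \cite[Theorem 3.6]{AC}, where the odd case has the further assumption $h_A(m+1)=r$.

\begin{thm0}\label{minimal}
In each of the following cases, $T$ has rank $r$:
\begin{itemize}
\item $d=2m$ and $h_A(m)=r$;
\item $d=2m+1$, \ $k_m(A)=\min\{\binom{m+2}2,r\}$ and $r\leq\binom{m+2}2+\lceil \frac m2\rceil$.
\end{itemize}
\end{thm0}
\begin{proof}
Suppose that $B$ computes $T$ and $\ell(B)<r$. Then \eqref{count} gives $\ell(Z)\leq 2s-1$. In the even case $h_Z(m)\geq h_{A\cap Z}(m)=s$, against Proposition \ref{orth}. In the odd case $\ell(Z)\leq2r-1\leq 2N_m+m$, against \eqref{lower}.
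\end{proof}

\section{Forms of degree $8$, and of even degree}\label{octics}

We now go one step beyond the bound of Theorem \ref{main}. Let $d=2m$ with $m\geq3$, and let $r=N_m-1$, so that $2r=m(m+3)$. We consider $T=\sum_{P\in A}a_PL_P^d$, where $\ell(A)=r$ and
\begin{itemize}
\item[(i)] $a_P\neq0$ for all $P\in A$;
\item[(ii)] $k_{m-1}(A)=N_{m-1}$;
\item[(iii)] $h_A(m)=r$.
\end{itemize}
The case $m=4$, $r=14$ is the subject of \cite[Section 4]{AC}. By (i) and (iii) the set $A$ is non-redundant, so $T$ has rank $r$ by Theorem \ref{minimal}. By (iii), $I_A(m)$ is spanned by a single form $Q$.

\begin{claim0}\label{ci}
If $B\neq A$ computes $T$ and $\ell(B)=r$, then $A\cap B=\emptyset$, and $A\cup B$ is the complete intersection of $Q$ and a curve $S$ of degree $m+3$. (For $m=4$, this is the conclusion of \cite[Claim 4.3]{AC}.)
\end{claim0}
\begin{proof}
Take $Z\subset A\cup B$ as in Remark \ref{diff}. By \eqref{values} and Proposition \ref{orth} we have $I_Z(m-1)=0$ and $2r\leq 2h_Z(m)\leq\ell(Z)\leq2r$. Hence $Z$ is the disjoint union of $A$ and $B$, and it lies on a curve of degree $m$, which must be $Q$. Again by Proposition \ref{orth}, $h_Z(m+3)\leq 2r-N_{m-3}$, so that
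$$\dim I_Z(m+3)\geq N_{m+3}+N_{m-3}-m(m+3)=11>10=\dim QR_3.$$
Choose $S\in I_Z(m+3)$ not divisible by $Q$. Since $m+(m+3)=d+3$, Proposition \ref{twocurves} shows that $Q$ and $S$ are coprime. By B\'ezout's theorem, they meet exactly in the $m(m+3)$ points of $Z$.
\end{proof}

\begin{nota0}\label{jac}
Let $S\in R_{m+3}$, and let $P$ be a common zero of $Q$ and $S$. By Euler's identity, both gradients at $P$ annihilate the coordinate vector of $P$. So there is a scalar $J_S(P)$ such that
$$\nabla Q(P)\times\nabla S(P)=J_S(P)\cdot(p_0,p_1,p_2).$$
It is non-zero exactly when the two curves meet transversally at $P$. If $p_0=1$, it is the value at $P$ of the Jacobian $\partial_1Q\,\partial_2S-\partial_2Q\,\partial_1S$. Rescaling $P$ by $\lambda$ multiplies $J_S(P)$ by $\lambda^d$, and a linear change of coordinates multiplies all the $J_S(P)$'s by the same non-zero constant.
\end{nota0}

The following statement is the Euler--Jacobi formula (see \cite[Chapter 5]{GH}). For completeness we include the classical proof by divided differences, usually attributed to Kronecker.

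\begin{claim0}\label{EJ}
Assume that $Q$ and $S\in R_{m+3}$ meet in a set $Z$ of exactly $2r$ points. Then the vectors $(c_P)$ such that $\sum_{P\in Z}c_PL_P^d=0$ are precisely the multiples of $(1/J_S(P))_{P\in Z}$.
\end{claim0}
\begin{proof}
The intersection is transversal, by B\'ezout's theorem. The space $I_Z(d)$ contains the direct sum $QR_m\oplus SR_{m-3}$, so $h_Z(d)\leq N_{2m}-N_m-N_{m-3}=2r-1$. Hence a non-zero vector $(c_P)$ exists, and it suffices to show that, for any such vector, $c_PJ_S(P)$ does not depend on $P$.

By \eqref{dual} and Notation \ref{jac} we may assume that $p_0=1$ on $Z$, and set $x_0=1$. For $P=(p_1,p_2)\in Z$ write $Q=(x_1-p_1)Q_1+(x_2-p_2)Q_2$, where
$$Q_1=\frac{Q(x_1,x_2)-Q(p_1,x_2)}{x_1-p_1},\qquad Q_2=\frac{Q(p_1,x_2)-Q(p_1,p_2)}{x_2-p_2}.$$
Define $S_1,S_2$ in the same way, and put $D_P=Q_1S_2-Q_2S_1$. Then $D_P(P)=J_S(P)$. At any other point $P'\in Z$, both $(Q_1,Q_2)$ and $(S_1,S_2)$ annihilate the vector $P'-P$, so $D_P(P')=0$. Moreover, $D_P$ is a polynomial of total degree at most $d+1$ in $x_1,x_2,p_1,p_2$. Therefore $D_P-D_{P'}$ has degree at most $d$ in $x_1,x_2$. Applying \eqref{dual} to it, we get $c_PJ_S(P)=c_{P'}J_S(P')$.
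\end{proof}

The scalars $J_S(P)$ are linear in $S$, and they vanish when $Q$ divides $S$. So we have a linear map, which does not depend on the coefficients $a_P$,
$$\Phi: I_A(m+3)/QR_3\longrightarrow\C^A,\qquad \Phi(S)=(J_S(P))_{P\in A}.$$
Its source has dimension $N_{m+3}-r-10=r+1-N_{m-3}$. For $m=4$, it is a map $\C^{12}\to\C^{14}$.

\begin{thm0}\label{recip}
The sets $B\neq A$ of cardinality $r$ which compute $T$ are exactly the sets $(Q\cap S)\setminus A$, where $S\in I_A(m+3)$ meets $Q$ in exactly $2r$ points and satisfies
\begin{equation}\label{system}
\Phi(S)=(1/a_P)_{P\in A}.
\end{equation}
In particular, $T$ is identifiable if the linear system \eqref{system} has no solution, and $T$ has at most two decompositions of length $r$ if $\Phi$ is injective.
\end{thm0}
\begin{proof}
Given $B$, take $S$ as in Claim \ref{ci}. The difference of the two decompositions has coefficient $a_P$ at each $P\in A$. By Claim \ref{EJ}, $a_PJ_S(P)$ is a non-zero constant on $A$, and we rescale $S$ to make it $1$. Conversely, given $S$, put $B=(Q\cap S)\setminus A$. Then Claim \ref{EJ} and \eqref{system} give $T=-\sum_{P\in B}L_P^d/J_S(P)$.
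\end{proof}

Let $\mathcal U\subset(\C^*)^A$ be the set of coefficient vectors for which \eqref{system} is solvable. It is closed in $(\C^*)^A$, and coordinatewise inversion identifies it with an open subset of the image of $\Phi$.

\begin{claim0}\label{closure}
The set $\mathcal U$ is the Zariski closure, in $(\C^*)^A$, of the set of coefficient vectors of unidentifiable forms. It is non-empty exactly when $Q$ is smooth at the points of $A$.
\end{claim0}
\begin{proof}
If $Q$ is singular at some $P\in A$, then $J_S(P)=0$ for all $S$, and both sets are empty by Theorem \ref{recip}. Assume that $Q$ is smooth along $A$. For $P\in A$, multiply a line through $P$, not tangent to $Q$ at $P$, by a form of degree $m+2$ which vanishes on $A\setminus\{P\}$ and not at $P$. The product $S$ has $J_S(P)\neq0$. So a general $S\in I_A(m+3)$ is transversal to $Q$ along $A$.

The curve $Q$ is reduced, by (ii). The system $I_A(m+3)$ has no base point $P'\notin A$, because $h_{A\cup\{P'\}}(m+3)=r+1$ by (iii) and Remark \ref{grow}. By Bertini's theorem, a general $S$ therefore meets $Q$ transversally everywhere. By Theorem \ref{recip}, the coefficient vectors of unidentifiable forms are then a non-empty dense subset of $\mathcal U$.
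\end{proof}

\begin{rem0}
The test of \cite[Remark 4.7]{AC} asks that a $13\times12$ matrix, linear in $T$, have maximal rank. This is an open condition on the coefficients. By Claim \ref{closure}, an open condition which implies identifiability cannot hold at any point of $\mathcal U$. So every form certified by such a test is certified by \eqref{system} as well.
\end{rem0}

\begin{claim0}\label{general}
For a general set $A$, the curve $Q$ is smooth and $\Phi$ is injective.
\end{claim0}
\begin{proof}
Both conditions are open among the sets satisfying (ii) and (iii), so one example suffices. Take $r$ general points on a smooth curve $Q$ of degree $m$. They satisfy (ii) and (iii), because $Q$ is irreducible. A non-zero element of $\ker\Phi$ vanishes twice on $Q$ at each point of $A$, so by degree it cuts the divisor $2A$. But $Q$ has positive genus, so the class of $2A$ varies when one point of $A$ moves. For general $A$ it is therefore not the class of $\mathcal O_Q(m+3)$.
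\end{proof}

Take $m=4$ and $A$ general. Then the map which sends a septic $S$ to the form $\sum_{P\in A}L_P^8/J_S(P)$ is a linear embedding $\Pj^{11}\to\Pj^{13}$ followed by coordinatewise inversion. Hence it is birational onto a variety of dimension $11$, whose general point has exactly two decompositions of length $14$. For general $A$, this recovers Claims 4.4--4.6 of \cite{AC}, which rest there on a computer calculation.

\subsection{The algorithm}

For a form $T=\sum_{P\in A}a_PL_P^8$ with $\ell(A)=14$, the procedure is the following.
\begin{enumerate}
\item[1)] Verify (i), (ii) and (iii). If they hold, $T$ has rank $14$.
\item[2)] Compute $Q$, a basis of $I_A(7)/QR_3$, and the $14\times12$ matrix of $\Phi$.
\item[3)] If $(1/a_P)$ is not in the span of the columns, $T$ is identifiable.
\item[4)] Otherwise, $T$ is unidentifiable exactly when some solution $S$ of \eqref{system} meets $Q$ in precisely $28$ points. The $14$ points outside $A$ then form a second decomposition, with coefficients $-1/J_S(P)$.
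\end{enumerate}

\subsection{An example}

Conditions (ii) and (iii) alone do not make $\Phi$ injective. Thus the birationality in \cite[Claim 4.4]{AC} has to be understood for general $A$.

\begin{exa0}
Let $Q$ be a smooth quartic, and let $\theta$ be an even theta characteristic on it, so that $\theta^2=\mathcal O_Q(1)$ and $H^0(\theta)=0$. The system $|\theta(3)|$ has degree $14$ and dimension $11$, and it has no base points. Let $A$ be a general member. Since $\mathcal O_Q(4)(-A)\cong\theta$, the only quartic through $A$ is $Q$, so (iii) holds.

To check (ii), consider the members $D+E$ of the system in which $D$ has degree $10$ and lies on a cubic. Such divisors $D$ depend on at most $9$ parameters. By Riemann--Roch $\dim|E|=1$, unless $E$ is canonical; in that case $\dim|E|=2$ and $D$ moves in $|\theta(2)|$, which has dimension $7$. So these members form a family of dimension at most $10$, and $A$ is not one of them.

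The divisor $2A$ is cut on $Q$ by a septic $S_0$, and $\Phi(S_0)=0$. Take a general $S\in I_A(7)$, which is transversal to $Q$ by the proof of Claim \ref{closure}, and put $a_P=1/J_S(P)$. For all but finitely many $\tau\in\C$, the septic $S+\tau S_0$ satisfies the conditions of Theorem \ref{recip}, and the residual sets are pairwise disjoint. Hence $T$ has infinitely many decompositions of length $14$.
\end{exa0}

\end{document}
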